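\documentclass[11pt]{amsart}
\usepackage[a4paper,centering,left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,anchorcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}
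\title[Diameter bounds from one hypersurface]{Diameter bounds for untwisted classical groups from one hypersurface estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the diameter bound of Bajpai, Dona and Helfgott for untwisted classical groups, with better constants. If $G$ has rank $r$ and the characteristic of $\Fq$ is odd (and prime to $n$ when $G=\SL_{n}$), then
\begin{equation*}
\diam(G(\Fq))\leq(2r)^{130r^{3}}(\log|G(\Fq)|)^{9r^{2}}\leq(\log|G(\Fq)|)^{139r^{3}}.
\end{equation*}
The usual dimensional estimates for conjugacy classes and for tori are replaced by a single estimate, for the matrices that have two eigenvalues in a prescribed ratio. Its proof needs only B\'ezout's inequality and the irreducibility of the adjoint representation.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{se:intro}

\subsection{Background and main result}

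Let $A$ be a generating set of a finite group $\Gamma$, with $1\in A=A^{-1}$, and write $A^{m}$ for the set of products of $m$ elements of $A$. The least $m$ with $A^{m}=\Gamma$ is the diameter $\diam(\Gamma,A)$ of the associated Cayley graph, and $\diam(\Gamma)$ is its largest value over all such $A$. A conjecture of Babai~\cite[Conj.~1.7]{BS92} predicts that $\diam(\Gamma)\leq(\log|\Gamma|)^{O(1)}$ for non-abelian finite simple groups.

Helfgott proved this for $\mathrm{PSL}_{2}$ and $\mathrm{PSL}_{3}$ over prime fields~\cite{Hel08,Hel11}. Breuillard, Green and Tao~\cite{BGT11} and Pyber and Szab\'o~\cite{PS16} treated all groups of Lie type, with an exponent depending on the rank $r$. Over small fields, better bounds are due to Halasi, Mar\'oti, Pyber and Qiao~\cite{HMPQ19}; see~\cite[\S 1]{EMST26} for a recent account of the problem.

An exponent polynomial in $r$ was obtained by Bajpai, Dona and Helfgott~\cite{BDH21}. For an untwisted classical group of $n\times n$ matrices in characteristic larger than $n$ (larger than $2n$ for $\SL_{n}$), they showed that
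\begin{equation}\label{eq:bdh}
\diam(G(\Fq))\leq(2r)^{c_{1}r^{4}}(\log|G(\Fq)|)^{c_{2}r^{2}}\leq(\log|G(\Fq)|)^{c_{3}r^{4}}
\end{equation}
with absolute constants $c_{i}$, and that $(c_{1},c_{2},c_{3})=(930,57,408)$ is admissible once $q\geq(2r)^{8r}$. The purpose of this article is to give a much shorter proof. It yields the following statement, which contains~\eqref{eq:bdh}; the constants are compared in~\S\ref{se:constants}.

\begin{mainthm}
Let $G$ be one of the groups $\SL_{n}$ ($n\geq 2$), $\Sp_{n}$ ($n\geq 4$ even), or split $\SO_{n}$ ($n\geq 7$), of rank $r$ and dimension $D$. Let $q$ be a power of an odd prime $p$, with $p\nmid n$ if $G=\SL_{n}$. Then $\Gamma=G(\Fq)$ satisfies
\begin{equation*}
\diam(\Gamma)\leq n^{9n^{3}}(\log|\Gamma|)^{3D}\leq(2r)^{130r^{3}}(\log|\Gamma|)^{9r^{2}}\leq(\log|\Gamma|)^{139r^{3}}.
\end{equation*}
\end{mainthm}

\subsection{Overview of the article}

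We keep the \emph{pivoting} argument of~\cite{BGT11,PS16}, which has its roots in~\cite{Hel08,Hel11}. One shows that, if a ball $A^{l}$ grows slowly, then a certain property of maximal tori passes from $T$ to $aTa^{-1}$ for each $a\in A$. It then holds for all $\Gamma$-conjugates of $T$, and this forces the ball to be very large.

To pass from $T$ to $aTa^{-1}$, one needs to know that few points of the ball in $T$ have a repeated eigenvalue. In the earlier proofs this comes from two \emph{dimensional estimates} in the sense of Larsen and Pink~\cite{LP11}. An estimate for conjugacy classes shows that $T$ has many points, and an estimate for non-maximal tori shows that its proper subtori have few. The two exponents are close, so both must be nearly exact. These estimates are special cases of a general theorem in~\cite{BGT11,PS16,BDH24}. In~\cite[\S\S 4--5]{BDH21} they are proved directly, by means of degree bounds for exceptional loci, refined escape procedures, point counts over $\Fq$, and Lie algebra constructions for each family of groups.

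We estimate neither quantity, but only their ratio. Suppose that a proportion $\rho$ of $A^{2l}\cap T$ consists of elements with distinct eigenvalues, two of which are in a fixed ratio $c$. Conjugating these elements by $A^{l}$ produces about $\rho|A^{l}|$ matrices, whatever the size of $A^{2l}\cap T$ may be. All of them lie on the hypersurface of matrices having two eigenvalues in ratio $c$. Hence any power saving for that hypersurface shows that $\rho$ is small. A translation inside $T$ then deals with repeated eigenvalues. This is the content of Section~\ref{se:slices}.

The hypersurface estimate is proved in Section~\ref{se:hyper}. In codimension $1$, transversality means linear independence of $D$ linear forms, and this can be arranged greedily at every point. So there is no exceptional locus and no induction on dimension. The only escape argument that we need is the linear one in Section~\ref{se:escape}. Section~\ref{se:diam} contains the pivoting and the proof of the Main Theorem.

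Several of the ideas are borrowed. The hypersurface estimate is, apart from its constants, a case of the general dimensional estimates cited above. Its proof adapts~\cite[\S 4]{BDH21}, where a tuple of points of a conjugacy class is moved into general position by conjugation and is then recovered from its quotients. Counting the conjugates of the points of a torus goes back to Jordan, and is used in~\cite{LP11} and, for approximate groups, in~\cite{Hru12}. Escape from subvarieties comes from~\cite{EMO05}, and a linearized form of it appears in~\cite[\S 3.3]{BDH21}. Very large sets are handled by the eigenvalue multiplicity argument of~\cite{SX91,Gow08}, which was applied to product theorems in~\cite{NP11}. What is new, as far as we know, is the reduction of the whole pivoting step to one hypersurface, together with the resulting proof.

\subsection{Other finite groups of Lie type}

The list of groups and the conditions on $p$ are used only through the facts of Section~\ref{se:prelim} and the diagonal matrix chosen in Corollary~\ref{co:start}. We do not treat twisted groups or the remaining characteristics here.

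\section{Basic tools and preliminaries}\label{se:prelim}

This section lists all the outside results that we use. Throughout, $G,\Gamma,n,r,D,q,p$ are as in the Main Theorem, $K$ is the algebraic closure of $\Fq$, and $G$ is identified with $G(K)$. We fix a generating set $A$ of $\Gamma$ with $1\in A=A^{-1}$. Logarithms are natural unless a base is shown.

\subsection{Varieties}

From algebraic geometry we need only the following consequence of B\'ezout's inequality~\cite[Ex.~12.3.1]{Ful84}, \cite[Thm.~1]{Hei83}.

\begin{proposition}\label{pr:bezout}
A system of $s$ polynomial equations over $K$, each of degree at most $d$ (where $d\geq 1$), has at most $d^{s}$ isolated solutions.
\end{proposition}

A solution is isolated whenever the differentials of the equations at that point have no nonzero common kernel vector, since the tangent space there is then zero.

\subsection{Untwisted classical groups}

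The group $G\subseteq\Mat_{n}(K)$ is defined by $\det x=1$ together with, in the orthogonal and symplectic cases, $x^{\top}Jx=J$. Here $J=\left(\begin{smallmatrix}0&I\\ \pm I&0\end{smallmatrix}\right)$, with an extra diagonal entry $1$ when $n$ is odd. These are at most $n^{2}+1$ equations, of degree at most $n$.

The Lie algebra $\g$ consists of the matrices $u$ with $\tr u=0$ and, where applicable, $u^{\top}J+Ju=0$. It has dimension $D$. The differentials of the equations of $G$ at a point $z\in G$ all vanish on $uz$ exactly when $u\in\g$. The diagonal elements of $\g$ are all those of trace $0$ if $G=\SL_{n}$. Otherwise they are the matrices $\diag(u_{1},\ldots,u_{r},-u_{1},\ldots,-u_{r})$, followed by a $0$ when $n$ is odd. As $p\neq 2$,
\begin{equation}\label{eq:separate}
\text{for all $i\neq j$ there is some $u\in\g$ with $u_{ii}\neq u_{jj}$.}
\end{equation}

For $\SL_{n}$, $\Sp_{n}$, $\SO_{n}$ we have $D=n^{2}-1$, $\frac{n(n+1)}{2}$, $\frac{n(n-1)}{2}$ respectively, and the order formulas give $|\Gamma|\geq(q-1)^{D}$. It follows that
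\begin{equation}\label{eq:numbers}
\frac{n^{2}+1}{3}\leq D<n^{2},\qquad r^{2}+2r\leq D\leq 2r^{2}+r,\qquad\log|\Gamma|\geq 3r\log 2>2r.
\end{equation}
If $q\leq n^{4}$, then $\diam(\Gamma)\leq|\Gamma|\leq n^{4n^{2}}$, which is better than the bound we want. So, until~\S\ref{se:mainproof}, \emph{we assume that $q>n^{4}$}.

\begin{lemma}\label{le:irred}
The action $\Ad(\gamma)u=\gamma u\gamma^{-1}$ of $\Gamma$ on the $K$-vector space $\g$ is irreducible.
\end{lemma}

\begin{proof}
Under our conditions on $p$, the Lie algebra $\g$ is simple~\cite{Hog82}, and so it is generated by the standard root vectors. Such a vector $v$ satisfies $v^{3}=0$, and $x(t)=1+tv+t^{2}v^{2}/2$ lies in $\Gamma$ for $t\in\Fq$. Let $U$ be a $\Gamma$-invariant subspace and let $u\in U$. The polynomial $x(t)ux(-t)$ has degree at most $4$ in $t$ and takes values in $U$ at $q>4$ points. Hence its coefficients lie in $U$, and the linear one is $[v,u]$. Thus $U$ is an ideal.
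\end{proof}

\begin{proposition}\label{pr:degree}
The group $\Gamma$ has a subgroup $\Gamma'$ of index at most $2$ whose nontrivial irreducible complex representations all have degree at least $\frac{1}{3}(q+1)^{r}$.
\end{proposition}

\begin{proof}
Take $\Gamma'=\Omega_{n}(q)$ in the orthogonal case, and $\Gamma'=\Gamma$ otherwise. Then $\Gamma'$ is quasisimple. By Landazuri and Seitz~\cite{LS74} (see also~\cite[Table~5.3.A]{KL90}), for $q>9$ every nontrivial projective complex representation of its simple quotient has degree at least $\frac{1}{2}(q^{r}-1)$. Since $q\geq 17$ and $r/q\leq 1/8$, we have $(q+1)^{r}\leq\exp(1/8)q^{r}\leq\frac{3}{2}(q^{r}-1)$.
\end{proof}

\subsection{Tori}

We call an element of $G$ \emph{regular} if it has $n$ distinct eigenvalues. The diagonal matrices in $G$ form a maximal torus, all maximal tori are conjugate in $G$, and each diagonalizable element of $G$ lies in one of them~\cite[Ch.~6]{MT11}. A maximal torus $T$ defined over $\Fq$ has $|T\cap\Gamma|\leq(q+1)^{r}$, because this order is a product of $r$ factors $|q-\zeta|$ with each $\zeta$ a root of unity~\cite[Prop.~3.3.5]{Car85}.

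\begin{lemma}\label{le:tori}
Let $g\in G$ be regular.
\begin{enumerate}[(a)]
\item There is exactly one maximal torus $T$ containing $g$, namely its centralizer in $G$.
\item At most $n!$ elements of $T$ have the same eigenvalues as $g$.
\item If $g\in\Gamma$, then $T$ has at least $|\Gamma|/(n!\,(q+1)^{r})$ conjugates under $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b), conjugate $g$ to a diagonal matrix; only diagonal matrices commute with it. In (c), $T$ is defined over $\Fq$ by (a). The normalizer of $T$ in $\Gamma$ moves $g$ to at most $n!$ points, with stabilizer $T\cap\Gamma$, so its order is at most $n!\,(q+1)^{r}$.
\end{proof}

A maximal torus $T$ acts on $K^{n}$ through $n$ characters $\chi_{1},\ldots,\chi_{n}$, which give the eigenvalues of its elements.

\begin{definition}\label{de:spread}
A \emph{slice} of $T$ is a set $\{t\in T:\chi_{i}(t)=c\chi_{j}(t)\}$ with $i\neq j$ and $c\in K^{*}$. A finite nonempty set $E\subseteq T$ is \emph{$L$-spread} if every slice contains at most $|E|/L$ of its points.
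\end{definition}

Conjugation by an element of $G$ and translation by an element of $T$ both take slices to slices. Every point of $T$ lies in a slice, so an $L$-spread set has at least $L$ points.

\begin{lemma}\label{le:half}
If $E\subseteq T$ is $n^{2}$-spread and $t\in T$, then at least half of the elements of $tE$ are regular.
\end{lemma}

\begin{proof}
The set $tE$ is also $n^{2}$-spread, and the non-regular elements of $T$ lie in the $\binom{n}{2}\leq n^{2}/2$ slices $\chi_{i}=\chi_{j}$.
\end{proof}

\section{Escape from subvarieties}\label{se:escape}

We apply the following observation twice: once to the adjoint representation, and once to a space of polynomials.

\begin{lemma}\label{le:escape}
Let $\Gamma$ act linearly on a vector space of dimension at most $m$, and let $v$ be a vector. Then $A^{m}v$ and $\Gamma v$ have the same span.
\end{lemma}

\begin{proof}
The spans $U_{j}$ of the sets $A^{j}v$ increase with $j$, so $U_{j}=U_{j+1}$ for some $j\leq m$. This $U_{j}$ contains $v$ and is invariant under $A$, hence under $\Gamma$.
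\end{proof}

\begin{corollary}\label{co:sigma}
There is a set $\Sigma\subseteq A^{D^{2}}$ with $|\Sigma|\leq D^{2}$ such that, for every nonzero $\xi\in\g^{*}$, the linear forms $\xi\circ\Ad(\sigma)$ with $\sigma\in\Sigma$ span $\g^{*}$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{le:escape} to the identity in $\mathrm{End}(\g)$, on which $\Gamma$ acts by left multiplication through $\Ad$. We can thus choose $\Sigma\subseteq A^{D^{2}}$ so that $\Ad$ maps it bijectively to a basis of the span of $\Ad(\Gamma)$. The forms $\xi\circ\Ad(\sigma)$ then span a nonzero $\Gamma$-invariant subspace of $\g^{*}$, which is $\g^{*}$ by Lemma~\ref{le:irred}.
\end{proof}

\begin{corollary}\label{co:start}
There is a regular element $g\in\Gamma$ whose maximal torus contains an $n^{2}$-spread subset of $A^{m}$, where $m=n^{6n^{2}+2}$.
\end{corollary}

\begin{proof}
Write $\disc(x)$ for the discriminant of the characteristic polynomial of $x$. It has degree $n(n-1)$ in the entries of $x$, so
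\begin{equation*}
f(x)=\prod_{0<j<n^{2}}\disc(x^{j})
\end{equation*}
has degree less than $n^{6}$. Let $\omega$ generate $\Fq^{*}$ and let $s=\lfloor n/2\rfloor$. The matrix
\begin{equation*}
\diag(\omega,\omega^{2},\ldots,\omega^{s},\omega^{-1},\omega^{-2},\ldots,\omega^{-s}),
\end{equation*}
followed by a $1$ when $n$ is odd, lies in $\Gamma$. The ratios of its eigenvalues are of the form $\omega^{i}$ with $0<|i|\leq n$. As $n^{3}<q-1$, it is not a zero of $f$.

The polynomials on $\Mat_{n}$ of degree less than $n^{6}$ form a space of dimension at most $k=n^{6n^{2}}$, on which $\Gamma$ acts by $(\gamma F)(x)=F(x\gamma)$. Evaluation at $1$ does not vanish on $\Gamma f$. By Lemma~\ref{le:escape} it does not vanish on $A^{k}f$ either, that is, $f(g)\neq 0$ for some $g\in A^{k}$.

Now $g^{j}$ is regular for $0<j<n^{2}$. Hence no two of the $n^{2}$ elements $1,g,\ldots,g^{n^{2}-1}$ lie in a common slice of the maximal torus of $g$. They form the required set.
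\end{proof}

\section{Estimates for a hypersurface}\label{se:hyper}

For $c\in K\setminus\{0,1\}$, let
\begin{equation*}
V_{c}=\{x\in G:\text{$x$ is regular and has eigenvalues $\lambda$ and $c\lambda$ for some $\lambda$}\}.
\end{equation*}
This set is invariant under conjugation. To bound $|A^{m}\cap V_{c}|$, we shall encode $D$ of its elements by $D-1$ elements of a larger ball and a bounded amount of further data.

We first record how a simple eigenvalue varies. If $\lambda$ is an eigenvalue of a regular element $x$, let $P_{x,\lambda}$ be the projection onto the corresponding eigenline along the other eigenlines.

\begin{lemma}\label{le:derivative}
Let $x\in G$ be regular, and let $\lambda\neq\mu$ be eigenvalues of $x$.
\begin{enumerate}[(a)]
\item For $u\in\g$ and $\tau\in K$, we have $\det\bigl((1+\varepsilon u)x-(1+\varepsilon\tau)\lambda\bigr)\equiv 0\pmod{\varepsilon^{2}}$ if and only if $\tau=\tr(uP_{x,\lambda})$.
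\item The linear form $u\mapsto\tr(uP_{x,\lambda})-\tr(uP_{x,\mu})$ is nonzero on $\g$.
\end{enumerate}
\end{lemma}

\begin{proof}
After conjugating in $G$, we may assume that $x$ is diagonal, with $x_{ii}=\lambda$ and $x_{jj}=\mu$. Then $\tr(uP_{x,\lambda})=u_{ii}$. Modulo $\varepsilon^{2}$, the determinant in (a) equals $\varepsilon\lambda(u_{ii}-\tau)\prod_{k\neq i}(x_{kk}-\lambda)$, which proves (a). Part (b) is~\eqref{eq:separate}.
\end{proof}

\begin{theorem}\label{th:hyper}
For every $c\in K\setminus\{0,1\}$ and every $m\geq 1$,
\begin{equation*}
|A^{m}\cap V_{c}|\leq n^{9}\,|A^{2m+4D^{2}}|^{1-\frac{1}{D}}.
\end{equation*}
\end{theorem}

\begin{proof}
Take any $x_{1},\ldots,x_{D}\in A^{m}\cap V_{c}$, and choose $\lambda_{i}$ so that $\lambda_{i}$ and $c\lambda_{i}$ are eigenvalues of $x_{i}$. By Lemma~\ref{le:derivative}(b), each of the forms
\begin{equation*}
\xi_{i}(u)=\tr(uP_{x_{i},\lambda_{i}})-\tr(uP_{x_{i},c\lambda_{i}})
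\end{equation*}
is nonzero on $\g$. By Corollary~\ref{co:sigma}, we can choose $\sigma_{1},\ldots,\sigma_{D}\in\Sigma$ one after another so that the forms $\xi_{i}\circ\Ad(\sigma_{i})$ are linearly independent, and hence a basis of $\g^{*}$. Put
\begin{equation*}
z_{i}=\sigma_{i}^{-1}x_{i}\sigma_{i},\qquad y_{i}=z_{1}^{-1}z_{i}\qquad(1\leq i\leq D).
\end{equation*}
Then $y_{1}=1$ and $y_{2},\ldots,y_{D}\in A^{2m+4D^{2}}$.

Consider the following system in the unknowns $z\in\Mat_{n}(K)$ and $\mu_{1},\ldots,\mu_{D}\in K$:
\begin{equation}\label{eq:system}
z\in G,\qquad\det(zy_{i}-\mu_{i})=\det(zy_{i}-c\mu_{i})=0\quad(1\leq i\leq D).
\end{equation}
It depends only on $c$ and the $y_{i}$, and $(z_{1},\lambda_{1},\ldots,\lambda_{D})$ is a solution. We claim that this solution is isolated. Suppose that the differentials of the equations there vanish on a vector, which we write as $(uz_{1},\tau_{1}\lambda_{1},\ldots,\tau_{D}\lambda_{D})$. The equations of $G$ give $u\in\g$. Since $z_{1}y_{i}=z_{i}$, Lemma~\ref{le:derivative}(a) gives
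\begin{equation*}
\tr(uP_{z_{i},\lambda_{i}})=\tau_{i}=\tr(uP_{z_{i},c\lambda_{i}})\qquad(1\leq i\leq D).
\end{equation*}
The projections for $z_{i}$ are those for $x_{i}$ conjugated by $\sigma_{i}$, so $\xi_{i}(\sigma_{i}u\sigma_{i}^{-1})=0$ for every $i$. Hence $u=0$, and then every $\tau_{i}$ is $0$. This proves the claim.

The system~\eqref{eq:system} has at most $n^{2}+1+2D\leq 5D$ equations, of degree at most $n$. By Proposition~\ref{pr:bezout}, once the $y_{i}$ are given there are at most $n^{5D}$ possibilities for $z_{1}$. Finally, $z_{1}$, the $y_{i}$ and the $\sigma_{i}$ determine the $x_{i}$. Therefore
\begin{equation*}
|A^{m}\cap V_{c}|^{D}\leq|\Sigma|^{D}\,n^{5D}\,|A^{2m+4D^{2}}|^{D-1},
\end{equation*}
and $|\Sigma|\leq D^{2}\leq n^{4}$.
\end{proof}

\section{Estimates for slices of tori}\label{se:slices}

The next result drives the pivoting. When $A^{l}$ grows slowly, it turns a spread subset of $A^{2l+2}\cap T$ into a spread subset of the smaller ball $A^{2l}$.

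\begin{theorem}\label{th:slice}
Let $l\geq 4D^{2}+4$, and let $T$ be a maximal torus such that $A^{2l+2}\cap T$ contains an $n^{2}$-spread set $E$. Then every slice $H$ of $T$ satisfies
\begin{equation*}
\frac{|A^{2l}\cap H|}{|A^{2l}\cap T|}\leq 2\,n!\,n^{9}\,\frac{|A^{13l}|^{1-\frac{1}{D}}}{|A^{l}|}.
\end{equation*}
\end{theorem}

\begin{proof}
Let $Y=A^{2l}\cap H$, which we may assume is nonempty. By Lemma~\ref{le:half}, the product $tw$ is regular for at least half of the pairs $(t,w)\in Y\times E$. So there is some $w\in E$ for which the set $Z$ of regular elements of $Yw$ has $|Z|\geq|Y|/2$. This set lies in $A^{4l+2}$ and in the slice $Hw$. Hence $Z\subseteq V_{c}$ for some $c$, where $c\neq 1$ because the elements of $Z$ are regular. We obtain a map
\begin{equation*}
A^{l}\times Z\longrightarrow A^{6l+2}\cap V_{c},\qquad(a,z)\longmapsto aza^{-1}.
\end{equation*}
Given the image of $(a,z)$, there are at most $n!$ choices for $z$, by Lemma~\ref{le:tori}(b). If $(a,z)$ and $(a',z)$ have the same image, then $a^{-1}a'\in A^{2l}\cap T$ by Lemma~\ref{le:tori}(a). Thus each fibre has at most $n!\,|A^{2l}\cap T|$ points, and
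\begin{equation*}
\tfrac{1}{2}\,|A^{l}|\,|Y|\leq n!\,|A^{2l}\cap T|\,|A^{6l+2}\cap V_{c}|.
\end{equation*}
Apply Theorem~\ref{th:hyper}, noting that $2(6l+2)+4D^{2}\leq 13l$.
\end{proof}

\section{Diameter bounds}\label{se:diam}

We begin with very large balls. The density reached by our pivoting is only a constant multiple of $(q+1)^{-r}$, but this is enough for a spectral gap.

\begin{proposition}\label{pr:large}
If $|A^{m}|\geq 12|\Gamma|/(q+1)^{r}$, then $\diam(\Gamma,A)\leq 1+2(m+1)\log|\Gamma|$.
\end{proposition}

\begin{proof}
Let $\Gamma'$ be as in Proposition~\ref{pr:degree}, let $\delta=\frac{1}{3}(q+1)^{r}$, and put $B=A^{m+1}\cap\Gamma'$. The set $A$ meets every coset of $\Gamma'$. Hence $\Gamma=A\Gamma'$, and the part of $A^{m}$ in any one coset can be translated into $B$. It follows that $|B|/|\Gamma'|\geq|A^{m}|/|\Gamma|\geq 4/\delta$.

Let $M$ be the operator $MF(x)=|B|^{-1}\sum_{b\in B}F(bx)$ on complex functions on $\Gamma'$. Its matrix is real and symmetric, and $\tr(M^{2})=|\Gamma'|/|B|\leq\delta/4$. Since $M$ commutes with right translations, each of its eigenspaces in the space of functions of mean zero is a representation of $\Gamma'$ without nonzero fixed vectors. Such an eigenspace has dimension at least $\delta$, so its eigenvalue $\theta$ satisfies $\delta\theta^{2}\leq\delta/4$, that is, $|\theta|\leq\frac{1}{2}$.

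Every entry of $M^{k}$ is therefore within $2^{-k}$ of $1/|\Gamma'|$. For $k=\lfloor\log_{2}|\Gamma|\rfloor+1\leq 2\log|\Gamma|$ all the entries are positive, so $B^{k}=\Gamma'$ and $AB^{k}=\Gamma$.
\end{proof}

\begin{theorem}\label{th:growth}
Let $C=n^{9n}$. For every integer $l\geq C^{D}$, at least one of the following holds:
\begin{equation*}
|A^{13l}|^{1-\frac{1}{D}}>\frac{|A^{l}|}{C},\qquad\diam(\Gamma,A)\leq 7l\log|\Gamma|.
\end{equation*}
\end{theorem}

\begin{proof}
By~\eqref{eq:numbers}, $l\geq n^{9nD}\geq n^{6n^{2}+6}$, so $l$ is large enough for Corollary~\ref{co:start} and Theorem~\ref{th:slice}. Assume that the first alternative fails. Put $L=24\,n!$, so that $L\geq n^{2}$ and
\begin{equation*}
2\,n!\,n^{9}L=48\,(n!)^{2}n^{9}\leq n^{2n+13}\leq C.
\end{equation*}
Call a maximal torus $T$ \emph{rich} if $A^{2l}\cap T$ is $L$-spread. Theorem~\ref{th:slice} now says that $T$ is rich as soon as $A^{2l+2}\cap T$ contains an $n^{2}$-spread set.

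In particular, the torus $T_{0}$ given by Corollary~\ref{co:start} is rich. If $T$ is rich and $a\in A$, then $a(A^{2l}\cap T)a^{-1}$ is an $n^{2}$-spread subset of $A^{2l+2}\cap aTa^{-1}$, so $aTa^{-1}$ is rich too. Since $A$ generates $\Gamma$, all the $\Gamma$-conjugates of $T_{0}$ are rich.

By Lemma~\ref{le:half} with $t=1$, each rich torus contains at least $L/2$ regular elements of $A^{2l}$. Distinct maximal tori have no regular element in common. Lemma~\ref{le:tori}(c) therefore gives
\begin{equation*}
|A^{2l}|\geq\frac{|\Gamma|}{n!\,(q+1)^{r}}\cdot\frac{L}{2}=\frac{12|\Gamma|}{(q+1)^{r}},
\end{equation*}
and the second alternative follows from Proposition~\ref{pr:large}.
\end{proof}

\subsection{Proof of Main Theorem}\label{se:mainproof}

We start with the first inequality. We have seen that it is trivial for $q\leq n^{4}$, so let $q>n^{4}$. With $C=n^{9n}$, set
\begin{equation*}
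l_{j}=3C^{D}\cdot 13^{j},\qquad h_{j}=\log|A^{l_{j}}|-D\log C\qquad(j\geq 0).
\end{equation*}
If $A^{l_{0}}=\Gamma$, then the bound~\eqref{eq:final} below holds. Otherwise the balls grow strictly up to radius $l_{0}$, so $|A^{l_{0}}|\geq l_{0}$ and $h_{0}\geq\log 3>1$.

The first alternative of Theorem~\ref{th:growth} for $l=l_{j}$ says precisely that $(1-\frac{1}{D})h_{j+1}>h_{j}$. As $h_{j}\leq\log|\Gamma|$ for all $j$, there is a least $j$ for which it fails. For this $j$,
\begin{equation*}
\exp(j/D)\leq\left(1-\tfrac{1}{D}\right)^{-j}\leq h_{j}\leq\log|\Gamma|,
\end{equation*}
so $13^{j}\leq(\log|\Gamma|)^{D\log 13}$. The second alternative holds for $l=l_{j}$, and gives
\begin{equation}\label{eq:final}
\diam(\Gamma,A)\leq 21\,n^{9nD}(\log|\Gamma|)^{1+D\log 13}\leq n^{9n^{3}}(\log|\Gamma|)^{3D},
\end{equation}
where we used $3\leq D\leq n^{2}-1$.

The other two inequalities are numerical and hold for all $q$. By~\eqref{eq:numbers}, $3D\leq 9r^{2}$. If $n\leq 2r$, then $n^{9n^{3}}\leq(2r)^{72r^{3}}$. Otherwise $n=2r+1$ with $r\geq 3$, so $n^{3}\leq 13r^{3}$ and $n\leq(2r)^{1.1}$, whence $n^{9n^{3}}\leq(2r)^{130r^{3}}$. The last inequality follows from $2r\leq\log|\Gamma|$. \qed

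\subsection{Constants and asymptotics}\label{se:constants}

The condition on the characteristic in~\cite{BDH21} implies ours. By the Main Theorem and $2r\leq\log|\Gamma|$, both inequalities in~\eqref{eq:bdh} hold for every such $q$ with $(c_{1},c_{2},c_{3})=(130,9,139)$. The diameter is then also below both of the bounds given by the triple $(930,57,408)$. For $q\geq(2r)^{8r}$ those two bounds are ordered as in~\eqref{eq:bdh}, because $\log|\Gamma|\geq D\log(q-1)\geq(2r)^{3}$ and $310+57\leq 408$.

Finally, \cite{BDH21} gives the values $\left(\frac{576}{5},\frac{48\log 4}{5},\frac{96}{5}\right)$, up to $o(1)$, for the constants as $r\rightarrow\infty$. Since $3D\leq 6r^{2}+3r$, the Main Theorem gives $(0,6,0)$, up to $o(1)$, so it contains this refinement as well.

\end{document}
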